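# The Narrowest Window for Inhomogeneous Order in Planar Fermi Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clean, isotropic planar superconductor with Zeeman energy $I$ has an inhomogeneous mean-field ground state for $\Delta_0/\sqrt2<I<\Delta_0$, where $\Delta_0=1.764\,T_c$. We prove that this window is the narrowest in a large family. If the Fermi velocities lie on any convex curve, then for every density of states and every singlet gap function the Fermi liquid becomes unstable at a field $I_q\ge\Delta_0$, while no uniform condensate survives above $\Delta_0/\sqrt2$. Equality holds only when the velocities are distributed as in an elliptical band with an isotropic gap. A weaker bound holds with no convexity assumption. We also treat the doped spinless fermions of Murthy and Shankar, whose velocity curve is not convex. For every hopping anisotropy we find the first charge density wave instability among all ordering momenta, and its position in closed form.

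## I. Introduction

A Fermi surface with a special symmetry is unstable at arbitrarily weak coupling. If the symmetry is spoiled by an energy $I$, the ordered state and the Fermi liquid compete, and a third state with a shifted ordering momentum can beat both [1].

Murthy and Shankar [2], hereafter MS, showed that in two dimensions this third state occupies a large range of $I$. For a superconductor with a circular Fermi surface in a parallel field they found, as had Bulaevskii [3], the window

$$\Delta_0/\sqrt2<I<\Delta_0 .\tag{1}$$

For spinless fermions near half filling, with hopping anisotropy $r$, they found a charge density wave (CDW) window reaching roughly $r\Delta_0$. They expected anisotropy to widen the superconducting window as well.

That expectation has since been tested band by band, with mixed results. An elliptical band gives no gain at all [4,5]. A small quartic distortion gives a gain in first order [5], and particular lattice bands give large gains [6]. To our knowledge there is no general bound. The difficulty is that a distortion helps the nesting in some directions and harms it in others, and it also redistributes the density of states.

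We show that the question is decided by the curve traced out by the Fermi *velocity*. Let $I_q$ be the field at which the Fermi liquid first becomes unstable. Our results, all at $T=0$ in weak-coupling mean-field theory, are these.

- *If the velocities lie on a convex curve, then $I_q\ge\Delta_0$ and the whole interval (1) belongs to the inhomogeneous phase.* The distribution of weight along the curve is arbitrary. The inequality is strict except in the elliptical case, and we give an explicit lower bound on the gain.
- *For any planar Fermi surface, $I_q\ge2^{w-1}\Delta_0$, where $w$ is the fraction of the pairing weight whose velocities lie on the boundary of their convex hull.* This is sharp for each $w$.
- *For the CDW system and every $r>1$, the first instability is displaced from $(\pi,\pi)$ by exactly $(0,\pm2I/r)$. It occurs at*

$$I_q=\tfrac12\,\Delta_0\sqrt r\;e^{\pi K'/4K},\tag{2}$$

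*where $K$ and $K'$ are the complete elliptic integrals of modulus $1/r$.* This falls below $\Delta_0$ when $r$ is near 1, so convexity cannot be dropped from the first result.

Our strategy is to avoid finding the best pairing momentum, which depends on every detail of the band. We instead average the inverse susceptibility over the momenta that make the two Fermi surfaces touch, weighting each by the pairing weight at the point of contact. Convexity lets us define an angle between any two velocities, and this angle obeys a reversed triangle inequality. That is enough to show that the average is at least as favorable as for the circle.

Section II treats the superconductor and compares the result with earlier work. Section III treats the spinless fermions. Section IV describes what remains true without convexity, and Section V concludes.

## II. The planar superconductor with an anisotropic Fermi surface

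Consider a clean band with $E(\mathbf k)=E(-\mathbf k)$, Fermi velocity $\mathbf v(\mathbf k)$, and density of states $N_0$ per spin. Brackets $\langle\cdots\rangle$ denote the Fermi surface average weighted by the density of states.

The attraction is $-Wf(\mathbf k)f(\mathbf k')$ within an energy $\Lambda$ of the Fermi surface, with $f$ real and even and $\langle f^2\rangle=1$. We define $\Delta_0$ by $1/N_0W=\ln(2\Lambda/\Delta_0)$, so that $\Delta_0=1.764\,T_c$ for any $f$.

The Zeeman energy is $\pm Ig(\mathbf k)$, with $g$ even and positive. We fix the scale of $I$ by $\langle f^2\ln g\rangle=0$. The functions $f$, $\mathbf v$, $g$ and $1/g$ are bounded. The superconductor of MS has $f=g=1$ and a circular Fermi surface.

### A. The two ends of the window

A condensate $\Delta f(\mathbf k)e^{i\mathbf q\cdot\mathbf r}$ has quasiparticle energies $\sqrt{\xi^2+D^2}\pm z$, where $\xi$ is the band energy of the pair's two partners, averaged, and

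$$D=|f\Delta|,\qquad z=Ig-\tfrac12\mathbf q\cdot\mathbf v .$$

We fill the negative levels and subtract the energy of the polarized Fermi liquid (PFL). The energy per unit area is then

$$\frac{\mathcal E}{N_0}=|\Delta|^2\ln\frac{2\Lambda}{\Delta_0}+\left\langle\int_{-\Lambda}^{\Lambda}d\xi\left[\max(|\xi|,|z|)-\max\big(\sqrt{\xi^2+D^2},|z|\big)\right]\right\rangle .$$

For large $\Lambda$ this is $\langle V(D,z)\rangle$, where, with $\sigma=\sqrt{1-D^2/z^2}$,

$$\frac{V}{D^2}=\begin{cases}\ln\dfrac{D}{\Delta_0}-\dfrac12+\dfrac{z^2}{D^2},&|z|\le D,\\[2mm] \ln\dfrac{2|z|}{\Delta_0}+\left[\ln\dfrac{1+\sigma}{2}+\dfrac1{1+\sigma}-\dfrac12\right],&|z|\ge D.\end{cases}\tag{3}$$

For the circle this is the energy formula of MS. It satisfies

$$\ln\frac{\sqrt2\,|z|}{\Delta_0}\;\le\;\frac{V}{D^2}\;\le\;\ln\frac{2\max(|z|,D)}{\Delta_0}.\tag{4}$$

For $|z|\le D$, the left inequality is $y-1\ge\ln y$ with $y=2z^2/D^2$, and the right one is $\frac12<\ln2$. For $|z|\ge D$, both follow because the square bracket in (3) increases with $\sigma$ from $\frac12-\ln2$ to $0$.

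Take first $\mathbf q=0$. The left inequality gives

$$\mathcal E\ge N_0|\Delta|^2\ln\frac{\sqrt2\,I}{\Delta_0}.$$

*Thus every uniform condensate loses to the PFL when $I>\Delta_0/\sqrt2$.* This is the Chandrasekhar–Clogston value [7].

For the other end, put

$$\mathbf u=\mathbf v/g,\qquad \mathbf q=2I\mathbf p .$$

Let $m$ be the probability distribution of $\mathbf u$ under the average $\langle f^2\cdots\rangle$. It is symmetric under $\mathbf u\to-\mathbf u$, and we call its support the *velocity locus*. As $\Delta\to0$, the right inequality in (4) and monotone convergence give

$$\limsup_{\Delta\to0}\frac{\mathcal E}{N_0|\Delta|^2}\le\ln\frac{2I}{\Delta_0}+\Phi(\mathbf p),\tag{5}$$

where

$$\Phi(\mathbf p)=\int\ln|1-\mathbf p\cdot\mathbf u|\,dm=\int\tfrac12\ln\big|1-(\mathbf p\cdot\mathbf u)^2\big|\,dm .$$

The right side of (5) is the usual inverse pair susceptibility. It is negative for some $\mathbf p$ exactly when $I$ is less than

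$$I_q=\frac{\Delta_0}{2}\exp\Big[-\inf_{\mathbf p}\Phi(\mathbf p)\Big].\tag{6}$$

We allow $I_q=\infty$, which happens for perfect nesting.

So for $\Delta_0/\sqrt2<I<I_q$, a modulated state lies below the PFL and below every uniform condensate. The claim to be proved is the following.

*Suppose the velocity locus lies on a closed convex curve $C$, symmetric about the origin and enclosing it. Then $I_q\ge\Delta_0$. Equality holds if and only if $m$ is the distribution of $\mathbf e_1\cos t+\mathbf e_2\sin t$, with $t$ uniform and $\mathbf e_1,\mathbf e_2$ linearly independent.*

No smoothness of $C$ or $m$ is assumed.

### B. Averaging over the pairing momentum

If $C$ is the unit circle, averaging $\Phi$ over unit vectors $\mathbf p$ gives $-\ln2$ for each $\mathbf u$ separately, and the bound is immediate. For a general curve we must adapt the average to $m$.

Label the points of $C$ by cumulative weight. Precisely, let $\theta(t)$, for $0\le t<\pi$, be the nondecreasing quantile function of the polar angle of $\mathbf u$ modulo $\pi$. Extend it by $\theta(t+\pi)=\theta(t)+\pi$, and let $\mathbf u(t)$ be the point of $C$ at angle $\theta(t)$. For $t$ uniform on $[0,2\pi)$, the vector $\mathbf u(t)$ has distribution $m$.

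Define $\mathbf p(t)$ by requiring the line $\mathbf p(t)\cdot\mathbf u=1$ to be tangent to $C$ at $\mathbf u(t)$. At a corner take the counterclockwise tangent. Both $\mathbf u(t)$ and $\mathbf p(t)$ change sign under $t\to t+\pi$.

The overlap $x(s,t)=\mathbf p(s)\cdot\mathbf u(t)$ obeys

$$x(t,t)=1,\qquad|x(s,t)|\le1 .\tag{7}$$

The inequality in (7) is where convexity enters. For the isotropic problem, $x(s,t)=\cos(t-s)$.

Write $\varphi(x)=\frac12\ln(1-x^2)$, and let a bar denote the average over both $s$ and $t$. Then

$$\inf_{\mathbf p}\Phi\le\frac1{2\pi}\int_0^{2\pi}\Phi(\mathbf p(s))\,ds=\overline{\varphi(x)} .\tag{8}$$

Since $\varphi\le0$, these integrals are well defined, possibly as $-\infty$.

For any function $A(s,t)$ of period $\pi$ in each variable, grouping the pairs by their separation gives

$$\overline A=\frac2\pi\int_0^{\pi/2}d\tau\int_0^\pi\frac{ds}{\pi}\;\frac{A(s,s+\tau)+A(s+\tau,s)}{2}.\tag{9}$$

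### C. An angle between velocities

By (7) we may define $\psi(s,t)\in[0,\pi]$ through

$$\cos\psi(s,t)=\tfrac12\left[x(s,t)+x(t,s)\right].$$

*For $t_1\le t_2\le t_3\le t_1+\pi$, this angle obeys the reversed triangle inequality*

$$\psi(t_1,t_2)+\psi(t_2,t_3)\le\psi(t_1,t_3).\tag{10}$$

To prove this, abbreviate $\mathbf u_i=\mathbf u(t_i)$, $\mathbf p_i=\mathbf p(t_i)$ and $\psi_{ij}=\psi(t_i,t_j)$. If $\mathbf u_2$ equals $\mathbf u_1$ or $\mathbf u_3$, or if $\mathbf u_3=-\mathbf u_1$, then (10) is an equality.

Otherwise $\mathbf u_2$ lies strictly inside the wedge spanned by $\mathbf u_1$ and $\mathbf u_3$. Hence

$$\alpha\mathbf u_1-\beta\mathbf u_2+\gamma\mathbf u_3=0,\qquad\alpha,\beta,\gamma>0 .$$

Take the scalar product with $\alpha\mathbf p_1-\beta\mathbf p_2+\gamma\mathbf p_3$. With $A_1=\psi_{12}$, $A_2=\psi_{23}$ and $A_3=\pi-\psi_{13}$, the result is

$$\alpha^2+\beta^2+\gamma^2=2\alpha\beta\cos A_1+2\beta\gamma\cos A_2+2\alpha\gamma\cos A_3 .\tag{11}$$

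Suppose (10) fails, so that $A_1+A_2+A_3>\pi$. Shrink the three angles by a common factor to angles $A_i'$ with sum $\pi$. All of them lie in $[0,\pi]$, so this strictly increases the right side of (11), which then exceeds the left side.

But for angles with sum $\pi$, the left side minus the right side equals

$$\big|\alpha e^{-iA_1'}-\beta+\gamma e^{iA_2'}\big|^2\ge0 .$$

(This is Wolstenholme's classical inequality.) The contradiction proves (10).

Now define the mean angle at separation $\tau$, and its integral:

$$F(\tau)=\int_0^\pi\frac{ds}\pi\,\psi(s,s+\tau),\qquad G(a)=\int_0^aF(\tau)\,d\tau .$$

Averaging (10) gives $F(\tau)+F(\tau')\le F(\tau+\tau')$ whenever $\tau+\tau'\le\pi$. In particular $F(\pi/2)\le\pi/2$. It also gives

$$2G(a)=\int_0^a\left[F(\tau)+F(a-\tau)\right]d\tau\le aF(a).$$

Since $G'=F$ almost everywhere, $G(a)/a^2$ is nondecreasing. At $a=\pi/2$ it is at most $F(\pi/2)/\pi\le\frac12$. Therefore

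$$G(a)\le a^2/2,\qquad0\le a\le\pi/2 .\tag{12}$$

We use (12) in the following form. Let $M(\tau)=\int_\tau^{\pi/2}\kappa(a)\,da$, with $\kappa\ge0$ and $\int_0^{\pi/2} a^2\kappa\,da<\infty$. Exchanging the order of integration gives

$$\int_0^{\pi/2}M(\tau)\left[F(\tau)-\tau\right]d\tau=\int_0^{\pi/2}\kappa(a)\left[G(a)-\frac{a^2}2\right]da\le0 .\tag{13}$$

### D. The bound

Fix $s$ and $0<\tau<\pi/2$. Write $x_1=x(s,s+\tau)$, $x_2=x(s+\tau,s)$ and $\psi=\psi(s,s+\tau)$.

Since $\varphi''\le-1$ and $\varphi(\cos\psi)=\ln\sin\psi$,

$$\frac{\varphi(x_1)+\varphi(x_2)}2\le\ln\sin\psi-\frac12\Big(\frac{x_1-x_2}2\Big)^2 .$$

The second derivative of $\ln\sin$ is also at most $-1$, and $|\cos\psi-\cos\tau|\le|\psi-\tau|$. Hence

$$\ln\sin\psi\le\ln\sin\tau+(\psi-\tau)\cot\tau-\tfrac12(\cos\psi-\cos\tau)^2 .$$

Combining the two inequalities, and using $\cos\psi=(x_1+x_2)/2$, we get

$$\frac{\varphi(x_1)+\varphi(x_2)}2\le\ln\sin\tau+(\psi-\tau)\cot\tau-\frac{(x_1-\cos\tau)^2+(x_2-\cos\tau)^2}4 .\tag{14}$$

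Now average (14) as in (9). The first term gives $-\ln2$. The second gives a nonpositive number, by (13) with $\kappa=1/\sin^2a$. The third is handled by (9) once more. With (6) and (8) we obtain

$$\boxed{\;I_q\;\ge\;\Delta_0\,\exp\Big\{\tfrac12\,\overline{\big[\mathbf p(s)\cdot\mathbf u(t)-\cos(t-s)\big]^2}\Big\}\;\ge\;\Delta_0 .\;}\tag{15}$$

*Any departure of the overlap from its isotropic form raises the instability field.*

Suppose $I_q=\Delta_0$. Then $\mathbf p(s)\cdot\mathbf u(t)=\cos(t-s)$ almost everywhere. Choose $s_1,s_2$ with $\sin(s_1-s_2)\ne0$ for which this holds at almost every $t$. The two cosines are independent functions of $t$, so $\mathbf p(s_1)$ and $\mathbf p(s_2)$ are independent vectors. Solving the two equations gives $\mathbf u(t)=\mathbf e_1\cos t+\mathbf e_2\sin t$ with $\mathbf e_1,\mathbf e_2$ independent.

Conversely, for such a distribution put $\lambda^2=(\mathbf p\cdot\mathbf e_1)^2+(\mathbf p\cdot\mathbf e_2)^2$. Then

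$$\Phi=\ln\frac{1+\sqrt{1-\lambda^2}}2\quad(\lambda\le1),\qquad\Phi=\ln\frac\lambda2\quad(\lambda\ge1).$$

The minimum is $-\ln2$, so $I_q=\Delta_0$. This completes the proof.

### E. Bands to which the result applies

The hypothesis does not involve $f$, so each example below holds for every singlet gap function. We take $g=1$.

- **Constant speed.** Any Fermi surface on which $|\mathbf v|$ is constant, whatever its shape or number of sheets.
- **Warped bands.** Any band that is an increasing function of a smooth norm $\|\mathbf k\|$. The velocities then lie on a circle of the dual norm. This includes every warped parabolic band or cone with a smooth convex Fermi surface.
- **Small pockets.** Any sufficiently small pocket around a nondegenerate extremum of a smooth band at a time-reversal invariant momentum. After rescaling, its locus tends to an ellipse together with its curvature.
- **The rectangular lattice.** The band $E=-\cos k_x-r\cos k_y$, with $r\ge1$ and Fermi energy $-1-r<\mu\le-r$. Both cosines are nonnegative on this Fermi surface, so the locus is
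$$\sqrt{1-v_x^2}+\sqrt{r^2-v_y^2}=-\mu ,$$
which is a level curve of a concave function. For the square lattice this covers the lowest quarter of the bandwidth, and by particle-hole symmetry the highest quarter.

With the free-electron moment, the inhomogeneous phase in all these systems covers at least $1.86\,T_c<B<2.63\,T_c$, with $B$ in tesla and $T_c$ in kelvin.

### F. Relation to earlier work

The isotropic value $I_q=\Delta_0$ is due to Bulaevskii [3] and was obtained again in [2,8]. The expression (5) for a general Fermi surface is standard [5,6]. Our result relates to the work on anisotropy as follows.

- Brison et al. [4] and Combescot and Tonini [5] showed that an elliptical band can be rescaled to the isotropic one. It therefore does not give the wider window that MS suggested for it. We find that its velocity distribution is the only exception among convex loci.
- Combescot and Tonini treated a $k_x^2k_y^2$ distortion in first order. Eq. (15) holds for distortions of any form and size that keep the locus convex.
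- Shimahara and coworkers [6] computed the enhancement for specific lattice bands, and Refs. [9] treat $d$-wave pairing on a circle. Those calculations give values for particular models. Eq. (15) is a sharp bound for the whole class.

On the mathematical side, (15) is an affine isoperimetric inequality. The closest results we know are the $L_p$ inequalities of Lutwak, Yang and Zhang [10]. There the measure is determined by the convex body, whereas here it is arbitrary, as it must be to allow any density of states and gap function. The device of averaging at fixed separation along a curve is borrowed from the theory of chord inequalities [11].

## III. The doped spinless fermions

The second system of MS has $E=-\cos k_x-r\cos k_y$ with $r>1$, and a chemical potential that detunes it from half filling by $I$. Let $\Delta_0$ be the gap at half filling, and let the ordering momentum be $(\pi,\pi)+2I(a,b)$. Like MS, we keep terms linear in $I$, which requires $I$ and $\Delta_0$ to be small compared with the distance $r-1$ to the van Hove energy.

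Put $s=\sin k_x$ and $\eta^2=r^2-1$. The velocity locus is

$$\mathbf u=\big(s,\pm\sqrt{\eta^2+s^2}\,\big),\qquad-1\le s\le1 .$$

These are two hyperbolic arcs bending toward the origin, so Section II does not apply.

The RPA inverse susceptibility of MS is a positive multiple of $\ln(2I/\Delta_0)+\Phi(a,b)$, where

$$\Phi=\frac12\int_{-1}^1\ln|P(s)|\,d\nu(s),\qquad P(s)=(1-as)^2-b^2(\eta^2+s^2).\tag{16}$$

Here $\nu$ is the probability measure proportional to $ds/\sqrt{(1-s^2)(\eta^2+s^2)}$. The instability is again given by (6).

MS examined the two axes, analytically at large $r$ and at four other values of $r$, and left general $(a,b)$ aside. We now minimize over the whole plane.

**A minimum exists.** We have $P(i\eta)=(1-ia\eta)^2\neq0$, so $P$ never vanishes identically. The density of $\nu$ is in $L^{3/2}$, so $\int\ln|P|\,d\nu$ is continuous in the coefficients of a nonzero quadratic $P$. It therefore differs by a bounded amount from the logarithm of the largest coefficient. That coefficient diverges as $(a,b)\to\infty$, so $\Phi$ attains its minimum.

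**At a minimum, $P$ has two roots in $[-1,1]$, counted with multiplicity.** The polynomial $P$ is the product of the values of $\ell(\mathbf u)=1-au_x-bu_y$ on the two arcs. If the claim fails, $\ell$ either has no zero on the locus or has a single simple zero $\mathbf u_*$.

In the first case let $\ell_1$ be any nonzero linear form. In the second, let it be one that vanishes at $\mathbf u_*$. Either way, $\ell_1/\ell$ is bounded on the locus and nonzero almost everywhere.

The functions $\ell\pm\epsilon\ell_1$ correspond to two nearby points $(a,b)$. For small $\epsilon$, the mean of their values of $\Phi$ is

$$\Phi+\frac12\int\ln\left(1-\epsilon^2\ell_1^2/\ell^2\right)dm<\Phi ,$$

where $m$ is $\nu$ shared equally between the arcs. This contradicts minimality.

**The two roots decouple.** Write $P=c\,(s-s_1)(s-s_2)$ with $s_1,s_2\in[-1,1]$. Evaluating at $s=i\eta$ gives

$$|c|=\frac{1+a^2\eta^2}{\sqrt{(\eta^2+s_1^2)(\eta^2+s_2^2)}} .$$

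Therefore

$$2\Phi=\ln(1+a^2\eta^2)+Y(s_1)+Y(s_2),\tag{17}$$

where

$$Y(s)=\int\ln|s-s'|\,d\nu(s')-\tfrac12\ln(\eta^2+s^2).$$

**$Y$ is smallest at $s=\pm1$.** The identity

$$\frac1{\sqrt{\eta^2+s^2}}=\frac2\pi\int_0^\infty\frac{d\zeta}{\eta^2+\zeta^2+s^2}$$

exhibits $\nu$ as an average of probability measures

$$d\nu_y\propto\frac{ds}{(y^2+s^2)\sqrt{1-s^2}},\qquad y=\sqrt{\eta^2+\zeta^2}>\eta .$$

To find the potential of $\nu_y$, use

$$\frac1{(s-s')(y^2+s'^2)}=\frac1{y^2+s^2}\left[\frac1{s-s'}+\frac{s+s'}{y^2+s'^2}\right].$$

For $|s|<1$, the first term has zero principal value against $ds'/\sqrt{1-s'^2}$. The second shows that the principal value of $\int d\nu_y(s')/(s-s')$ is $s/(y^2+s^2)$.

So on $[-1,1]$ the potential $\int\ln|s-s'|\,d\nu_y(s')$ equals $\frac12\ln(y^2+s^2)$ plus a constant. It follows that $Y(s)-Y(1)$ is an average over $y$ of

$$\frac12\ln\left[1+\frac{(y^2-\eta^2)(1-s^2)}{(y^2+1)(\eta^2+s^2)}\right].$$

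This is positive for $|s|<1$ and zero at $s=\pm1$.

By (17), the minimum of $\Phi$ is at least $Y(1)$. Equality requires $a=0$ and roots at $\pm1$, which occurs exactly when $b=\pm1/r$. *Thus for every $r>1$ the first instability is at $(\pi,\pi)+(0,\pm2I/r)$, and at no other momentum.*

**The value of the minimum.** At this point $P=\cos^2k_x/r^2$. Substitute $\cos k_x=\operatorname{sn}\omega$, with modulus $1/r$. This makes $\omega$ uniformly distributed.

Jacobi's product [12], with nome $Q=e^{-\pi K'/K}$ and $\vartheta=\pi\omega/2K$, is

$$\operatorname{sn}\omega=2\sqrt r\,Q^{1/4}\sin\vartheta\prod_{n\ge1}\frac{1-2Q^{2n}\cos2\vartheta+Q^{4n}}{1-2Q^{2n-1}\cos2\vartheta+Q^{4n-2}} .$$

The logarithm of each factor in the product averages to zero, and so does $\ln|2\sin\vartheta|$. Hence

$$\min\Phi=\ln\big(\sqrt r\,Q^{1/4}\big)-\ln r=-\frac12\ln r-\frac{\pi K'}{4K}.$$

Inserting this in (6) gives (2).

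Eq. (2) reproduces all four entries in the table of MS, where this field is called $I_p$:

| $r$ | 1.1 | 1.5 | 2.5 | 3.5 |
|---|---|---|---|---|
| $I_q/r\Delta_0$ from (2) | 0.83 | 0.93 | 0.98 | 0.99 |

At large $r$ it gives $I_q=r\Delta_0\,[1-1/(8r^2)+\cdots]$. The field $I_q$ increases with $r$ and tends to $\Delta_0/2$ as $r\to1$. It passes $\Delta_0/\sqrt2$ at $r\approx1.006$ and $\Delta_0$ at $r\approx1.16$.

Below the first of these values, the Fermi liquid is still linearly stable at every momentum when its energy crosses that of the commensurate CDW. The susceptibility argument of MS then gives no window, though states of finite amplitude are not excluded.

Peaks of the susceptibility displaced along the zone edge are familiar from the square lattice [13]. What is added here is the proof of global optimality for all $r>1$, and the closed form.

## IV. What survives without convexity

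Eq. (2) shows that a nonconvex locus can have $I_q$ arbitrarily close to $\Delta_0/2$. That is the trivial lower bound, since $\Phi(0)=0$. A general bound must therefore measure how far the locus is from being convex.

Let $C$ be any symmetric convex curve with the whole locus on or inside it, for example the boundary of the convex hull. Fix $0<\rho\le1$, and let $w$ be the weight of $m$ in the closed shell between $\rho C$ and $C$. *Then, for any planar Fermi surface,*

$$\ln\frac{2I_q}{\Delta_0}\;\ge\;-\frac{2w}{\pi}\int_{\arccos\rho}^{\pi/2}\ln\sin\tau\,d\tau .\tag{18}$$

We may assume $w>0$. Project the weight in the shell radially onto $C$ and normalize it. Construct $\mathbf u(t)$ and $\mathbf p(t)$ for this distribution as in Section II.

For $\mathbf p=\mathbf p(s)$, the velocities not in the shell contribute a nonpositive amount to $\Phi$. A velocity in the shell that projects to $\mathbf u(t)$ contributes at most $\varphi(\rho\,x(s,t))$. Hence

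$$\inf\Phi\le w\,\overline{\varphi(\rho x)} .$$

Put $\psi_0=\arccos\rho$ and

$$h(\psi)=\ln\sin\big[\min(\psi+\psi_0,\pi/2)\big].$$

This function is concave on $[0,\pi]$. It also satisfies $\varphi(\rho\cos\psi)\le h(\psi)$. Indeed, for $\psi+\psi_0\le\pi/2$ we have $\rho\cos\psi\ge\cos(\psi+\psi_0)\ge0$, and otherwise $h=0$.

By concavity of $\varphi$ and of $h$,

$$\frac{\varphi(\rho x_1)+\varphi(\rho x_2)}2\le h(\psi)\le h(\tau)+h'(\tau)(\psi-\tau).$$

Average this as in (9). The last term is nonpositive by (13) with $\kappa=-h''$, since $h'(\pi/2)=0$. The average of $h(\tau)$ then gives (18).

As $\rho\to1$ and $w\to1$, the right side of (18) tends to $\ln2$. So the bound $I_q\ge\Delta_0$ is stable under small violations of convexity.

At $\rho=1$, Eq. (18) reads

$$I_q\ge2^{w-1}\Delta_0 .$$

*A superconductor therefore has an inhomogeneous window whenever more than half of its pairing weight lies on the boundary of the convex hull of its velocities.*

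This bound cannot be improved. Put weight $w$ uniformly on a circle and the rest at $\mathbf u=0$, which is the limit of a very heavy second band. Then $\Phi$ is $w$ times the isotropic function, and equality holds. We do not claim that (18) is sharp for $\rho<1$.

## V. Conclusion

We have determined how the windows of MS depend on the band.

- For a convex velocity locus, the inhomogeneous phase contains the full interval $\Delta_0/\sqrt2<I<\Delta_0$, for any density of states and singlet gap function.
- It extends strictly beyond $\Delta_0$ unless the velocities are distributed as in an elliptical band with an isotropic gap. Eq. (15) bounds the gain from below.
- For an arbitrary locus, Eq. (18) bounds $I_q$ in terms of the weight near the boundary of the convex hull.
- For the doped spinless fermions, the ordering momentum at the first instability and the field (2) are exact for every $r>1$.

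These results hold at zero temperature, in weak-coupling mean-field theory, without impurities, orbital effects or Fermi liquid corrections.

They also concern a range that the inhomogeneous phase is guaranteed to contain. Domain walls can extend the phase below $\Delta_0/\sqrt2$ [8], and a discontinuous transition could extend it above $I_q$. Either effect would only widen it. The equality statement refers to the linear instability field. We have not addressed the order of the transitions or the spatial pattern of the ground state, which is intricate even for the circle [14].
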